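\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\E{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Moving droplets with null slip and repulsive potentials]{Moving droplets for the thin-film equation with null slip and repulsive potentials: global well-posedness for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free boundary problem for a droplet on a dry substrate, governed by the thin-film equation with zero slip and a repulsive potential $P(h)\approx h^{1-m}$. For $m\ge3$, which includes van der Waals forces, and for any spreading coefficient, we prove that every droplet with finite rate of dissipation evolves into a unique global strong solution. No smallness is assumed. The droplet never ruptures and, if $P$ is convex, its profile and its contact lines converge exponentially to equilibrium. For mildly singular potentials with $\frac53<m<3$ we prove local well-posedness, and we construct global weak solutions which are strong outside a compact null set of times and have the same long-time behaviour. Thus repulsive potentials resolve the no-slip paradox for the full evolution problem.
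\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this paper is the free boundary problem
\begin{subequations}\label{FBP}
\begin{gather}
h_t+(hV)_x=0,\qquad V=h^2\left(h_{xx}-P'(h)\right)_x\qquad\mbox{for } a(t)<x<b(t),\label{TFE}\\
h\to0,\qquad \tfrac12h_x^2-P(h)\to -S\qquad\mbox{as } x\to a(t),\,b(t),\label{clc}\\
a'(t)=V(t,a(t)),\qquad b'(t)=V(t,b(t)).\label{kin}
\end{gather}
\end{subequations}
It describes, in lubrication approximation, a viscous droplet of height $h$ and mean velocity $V$ which wets the interval $(a,b)$ of a dry solid. The factor $h^2$ in $V$ expresses the no-slip condition, $S\in\R$ is the spreading coefficient, and $P$ is an intermolecular potential, with $P(h)\approx h^{1-m}$ as $h\to0$.

When $P\equiv0$, a moving contact line dissipates energy at an infinite rate. This is the no-slip paradox \cite{HS}. De Gennes \cite{dG} argued that van der Waals repulsion ($m=3$) lets a droplet spread without slip, and that for $S>0$ it comes to rest as a ``pancake''. Durastanti and Giacomelli studied the equilibria for $1<m<3$ \cite{DG1}, derived a class of contact-line conditions of which \eqref{clc} is the frictionless one \cite{DG2}, and constructed advancing travelling waves in partial wetting \cite{DG3}. In \cite{DG3} they list as open the global well-posedness and stability of the evolution problem, for data close to those waves. Our aim is to solve the evolution problem for droplets, without assuming closeness to any special solution.

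The existing theory of thin films with contact lines has two main parts. Weak solutions exist for large data \cite{BF,BBD,Otto,BGK}, but they are in general not known to be unique. Well-posedness is known for slippage models near steady, travelling or self-similar profiles, or for short times; see for instance \cite{GKO,K,GGKO,MMT,GW,GI}. More recently, Taranets and Chugunova \cite{TC} proved uniqueness, for $P\equiv0$, among weak solutions which are assumed to keep a given structure at their contact points. Gnann, Lienstromberg and Nik \cite{GLN} constructed strong no-slip solutions near a wedge for shear-thinning fluids. As for repulsive potentials, the global solutions of \cite{BGW} cover the whole substrate. Those of Bertozzi and Pugh \cite{BP} (see also \cite{U}) spread without slip, but with zero contact angle, and the corresponding fronts have unbounded rate of dissipation \cite[Section 2]{DG2}. We know of no earlier existence result for the initial value problem \eqref{FBP}, and of no global well-posedness theorem for arbitrary data for a thin-film equation with moving contact lines.

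\medskip

We assume that $P\in C^\infty(\R_+)$, that $P\ge1$, and that for some $\Lambda\ge1$ and $m>\frac53$
\begin{equation}\label{hp}
P''\ge0,\qquad \Lambda^{-1}P\le -hP'\le\Lambda P,\qquad P\ge\Lambda^{-1}h^{1-m}\qquad\mbox{for } 0<h\le1 .
\end{equation}
The bound $P\ge1$ and the range $(0,1]$ are normalizations. Indeed, only $P-S$ enters \eqref{FBP}, and a common dilation of $t,x,h$ only rescales the argument of $P$. Hence we cover every smooth potential which is bounded below and satisfies $P''(h)=Amh^{-m-1}(1+o(1))$ as $h\to0$, with $A>0$ and $m>\frac53$. Long-range attraction and gravity are allowed.

A {\it droplet} is a non-negative $h\in C(\R)$ such that $\{h>0\}$ is a bounded interval $(a,b)\neq\emptyset$, $h\in H^3_{\rm loc}(a,b)$, \eqref{clc} holds, and the rate of dissipation
$$
D[h]:=\int_a^b\frac{V^2}{h}\dd x
$$
is finite. Its mass is $M=\int h\dd x$. The usual energy of a droplet is infinite if $m\ge3$, so we use the renormalized one:
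\begin{equation}\label{def-E}
\E[h]:=\lim_{\eta\to0}\Big(\int_{\{h>\eta\}}\left(\tfrac12h_x^2+P(h)-S\right)\dd x+2\Phi(\eta)\Big),\qquad \Phi(\eta):=\int_1^\eta\omega,\quad \omega:=\sqrt{2P}.
\end{equation}
It is always finite (see \eqref{bog}). If $\omega$ is integrable at zero, it differs from the usual energy by a constant.

By a {\it strong solution} to \eqref{FBP} on a compact time interval $I$ we mean a function $h\in C_c(I\times\R)$ such that $h(t)$ is a droplet for every $t\in I$, the equation $h_t+(hV)_x=0$ holds in distributions on $I\times\R$ (with $hV:=0$ where $h=0$), and
\begin{equation}\label{strong}
\sup_I\,(\E+D)<\infty,\qquad \int_IG\dd t<\infty,\qquad\mbox{where}\quad G:=\int_a^b\left(h^2V_{xx}^2+P(h)V_x^2\right)\dd x.
\end{equation}
On other intervals we require this on each compact subinterval. Strong solutions conserve mass, have $a,b\in W^{1,4}_{\rm loc}$, and satisfy \eqref{kin} for a.e.\ $t$ (see Section \ref{s:uniq}). Our main result is the following.

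\begin{theorem}\label{T1}
Let $S\in\R$ and let $P$ satisfy \eqref{hp} with $m\ge3$. For every droplet $h_0$ there exists a unique strong solution to \eqref{FBP} on $[0,\infty)$ with $h(0)=h_0$. It satisfies
\begin{equation}\label{EI}
\E[h(t_2)]+\int_{t_1}^{t_2}D[h(t)]\dd t=\E[h(t_1)]\qquad\mbox{for } t_1\le t_2,
\end{equation}
and $D[h(t)]\to0$ as $t\to\infty$. If in addition $P''>0$ in $\R_+$, then the steady droplet ($D=0$) with the mass of $h_0$ exists and is unique up to translations. For one of its translates $h_\infty$, with support $[a_\infty,b_\infty]$, and for some $c>0$,
\begin{equation}\label{conv}
\|h(t)-h_\infty\|_{L^\infty(\R)}+|a(t)-a_\infty|+|b(t)-b_\infty|=O(e^{-ct})\qquad\mbox{as } t\to\infty .
\end{equation}
\end{theorem}

For milder singularities we obtain an analogue of Leray's structure theorem \cite{Leray}.

\begin{theorem}\label{T2}
Let $S\in\R$ and let $P$ satisfy \eqref{hp} with $m>\frac53$. Strong solutions are uniquely determined by their initial value. For every droplet $h_0$ there exist $h\in C([0,\infty)\times\R)$ with $h(0)=h_0$, and a compact null set $\Sigma\subset(0,\infty)$, such that:
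\begin{itemize}
\item[(a)] on every interval disjoint from $\Sigma$, $h$ is a strong solution and \eqref{EI} holds;
\item[(b)] $hV\in L^2(\R_+\times\R)$, $h_t+(hV)_x=0$ in distributions on $\R_+\times\R$, and $\E[h(t)]+\int_0^tD\le\E[h_0]$ for $t\notin\Sigma$;
\item[(c)] the conclusions of Theorem \ref{T1} on steady droplets and on the limit $t\to\infty$ hold.
\end{itemize}
Furthermore, let $E_0\ge\max\{M,M^{-1},\E[h_0],D[h_0]\}$. There is $\ell\in(0,1)$, depending only on $E_0,\Lambda,m,S$ and on bounds for $P$ in $C^2_{\rm loc}([1,\infty))$, such that $\Sigma=\emptyset$ if
\begin{equation}\label{vdw}
P(h)\ge\Lambda^{-1}h^{-2}\qquad\mbox{for } \ell\le h\le1 .
\end{equation}
If $P''>0$, there is $d=d(E_0,S,P)>0$ such that $\Sigma=\emptyset$ if $D[h_0]<d$.
\end{theorem}

\begin{remark}
Any profile which is smooth and positive on $(a,b)$, vanishes at $a$ and $b$, and solves $h_x^2=2(P(h)-S)$ near them is a droplet. Hence the mass, the support and the bulk shape of $h_0$ are arbitrary, and \eqref{conv} shows that the contact lines do move. If $P(h)=\frac{A}{m-1}h^{1-m}(1+o(1))$, then \eqref{clc} gives, at every $t\notin\Sigma$,
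$$
h(t,x)=\left(\tfrac{A(m+1)^2}{2(m-1)}\right)^{\frac1{m+1}}(x-a(t))^{\frac2{m+1}}(1+o(1))\qquad\mbox{as } x\to a(t)^+,
$$
which is the behaviour of the fronts in \cite{DG3}. For $P=Ah^{-2}$ and $S>0$ (before normalization), Theorem \ref{T1} proves that every droplet relaxes to de Gennes' equilibrium.
\end{remark}

\begin{remark}
Condition \eqref{vdw} gives global well-posedness for large data with finite energy as well. For any given $E_0$, it holds for $P=h^{1-m}$ with $m<3$ close enough to $3$. It also holds for the van der Waals potential with a mild molecular cut-off proposed in \cite{DG2}, provided the cut-off satisfies \eqref{hp} and acts on a small enough scale.
\end{remark}

The proofs rest on the stress
\begin{equation}\label{def-sigma}
\sigma:=\tfrac12h_x^2-hh_{xx}-\Pi(h)+S,\qquad \Pi(h):=P(h)-hP'(h),
\end{equation}
in terms of which $V=-h\sigma_x$ and $D=\int h\sigma_x^2$, while \eqref{clc} becomes $\sigma=0$. We compute $D'$ and find that the damping it contains can only fail where $\sigma$ is negative; see \eqref{D-id}. The central step is to read \eqref{def-sigma} as a Riccati equation for $h_x$. For $m\ge3$ and bounded $\E$, this yields
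$$
\sup\,(S-\sigma)\le C(1+D)^{2/5},\qquad \sigma^2\le C(1+D)\,h .
$$
These bounds lead to $D'\le C(1+D)D$. Since $D$ is integrable in time, it stays bounded, as the enstrophy does for the two-dimensional Navier--Stokes equations.

Several tools are borrowed. The height is used as independent variable as in \cite{DG2,DG3}. The capillary part of $\sigma$ is a familiar quantity in this field (see e.g.\ \cite{DM}), and so are mass coordinates \cite{Otto,MMT,GI}. Differentiating the dissipation is the method of Bakry and \'Emery \cite{BE}, and second variations of first-order energies along mass transport are computed in \cite{CS}. Formula \eqref{bog} is the completion of squares of Bogomol'nyi and Modica--Mortola. Our approximation cuts the droplet at a small height, as is done on physical grounds in \cite{dG}.

Section \ref{s:prof} contains the estimates at fixed time, Section \ref{s:uniq} uniqueness and continuous dependence, Section \ref{s:trunc} the approximating problem, and Section \ref{s:proof} the passage to the limit.

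Some questions remain open. For $m<3$ we do not know whether $\Sigma$ is always empty, nor whether weak solutions are unique. The range $1<m\le\frac53$ is not covered, because we need $\int_a^b(h^2P(h))^{-1}\dd x$ to be finite. We do not treat contact-line friction, or the stability of the unbounded fronts of \cite{DG3}.

\section{Bounds for a single profile}\label{s:prof}

By \eqref{hp}, $(\eta/\eta')^{1/\Lambda}\le P(\eta')/P(\eta)\le(\eta/\eta')^{\Lambda}$ for $0<\eta'\le\eta\le1$. Therefore
\begin{equation}\label{P-int}
\int_0^\eta\frac{\dd s}{s\sqrt{P(s)}}\le\frac{2\Lambda}{\sqrt{P(\eta)}},\qquad \int_\eta^1\frac{\sqrt{P(s)}}{s}\dd s\le2\Lambda\sqrt{P(\eta)}\qquad\mbox{for }\eta\le1 .
\end{equation}
Note also that $\Pi'=-hP''$, and that $P<\Pi\le(1+\Lambda)P$ on $(0,1]$. Let
$$
w:=\tfrac12h_x^2-P(h)+S,\qquad L:=\int_a^b\frac{\dd x}{h},\qquad \bar h:=\max h .
$$
On an interval where $h_x\ne0$ we may regard $w$ and $\sigma$ as functions of the height. Then $\sigma=w-h\frac{\dd w}{\dd h}$, which integrates to
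\begin{equation}\label{repr}
w(\eta)=\frac{\eta}{\eta_1}\,w(\eta_1)+\eta\int_\eta^{\eta_1}\frac{\sigma(s)}{s^2}\dd s,\qquad \eta\le\eta_1 .
\end{equation}
The right-hand side is a convex combination of $w(\eta_1)$ and of values of $\sigma$.

For a droplet, $h_x^2=2P(h)(1+o(1))$ near $a$ and $b$, so $L<\infty$ by \eqref{P-int}. Since $\int|\sigma_x|\le\sqrt{LD}$, $\sigma$ has limits at $a$ and $b$. By \eqref{repr} they coincide with those of $w$, hence $\sigma(a)=\sigma(b)=0$. Conversely, if $h_x\neq0$ near the contact lines and $h,\sigma\to0$ there, then \eqref{repr} gives \eqref{clc}.

For $\eps\in(0,1]$, an {\it $\eps$-profile} is a function $h\in H^3(a,b)$, positive on $[a,b]$, with $h=\eps$ and $\sigma=0$ at $a$ and $b$. Its energy is $\E[h]=\int_a^b(\frac12h_x^2+P(h)-S)\dd x+2\Phi(\eps)$. A droplet counts as a $0$-profile. For any $\bar x\in[a,b]$ with $h(\bar x)>0$, completing the square gives
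\begin{equation}\label{bog}
\E[h]=\frac12\int_a^be^2\dd x+2\Phi(h(\bar x))-S(b-a),\qquad e:=\begin{cases}h_x-\omega(h)&\mbox{if } x<\bar x,\\ h_x+\omega(h)&\mbox{if } x>\bar x.\end{cases}
\end{equation}
For a droplet $e$ is bounded, since $\big||h_x|-\omega(h)\big|^2\le2|w-S|$.

In this section $h$ is an $\eps$-profile with $\eps\in[0,1]$ and $\max\{M,M^{-1},\E[h]\}\le E_0$. Sets such as $\{h<\eta\}$ are taken within $(a,b)$. By {\it the data} we mean $E_0,\Lambda,m,S$ and bounds for $P$ in $C^2_{\rm loc}([1,\infty))$. The constants $C$, and those implied by $\lesssim$, depend only on the data.

\begin{lemma}\label{l:energy}
We have $\E[h]\ge-C$ and $(b-a)+\bar h+\bar h^{-1}+\|e\|_{L^2}\lesssim1$, where $\bar x$ is a maximum point. Moreover, for every bounded Borel function $g\ge0$,
\begin{equation}\label{star}
\int_a^bg(h)\dd x\lesssim\sup_{(0,\bar h]}\frac gP+\int_0^{\bar h}\frac{g}{\sqrt P}\dd\eta .
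\end{equation}
\end{lemma}

\begin{proof}
We have $\omega^2\le e^2+2\omega h_x$ to the left of $\bar x$ and $\omega^2\le e^2-2\omega h_x$ to the right. Multiplying by $g/\omega^2$ and integrating,
\begin{equation}\label{star0}
\int_a^bg(h)\dd x\le\|e\|_{L^2}^2\sup_{(0,\bar h]}\frac g{\omega^2}+4\int_0^{\bar h}\frac g\omega\dd\eta .
\end{equation}
With $g=\chi_{(0,\eta)}$ and $\eta\le1$, this yields $b-a\le M/\eta+\|e\|_{L^2}^2/\omega^2(\eta)+4$. For a small fixed $\eta$ we deduce
\begin{equation}\label{E-low}
\E[h]\ge\tfrac14\|e\|_{L^2}^2+2\Phi(\bar h)-C .
\end{equation}
If $\bar h\ge1$, then $\Phi(\bar h)\ge\bar h-1$. If $\bar h<1$, then $g=1$ gives $M/\bar h\le\|e\|_{L^2}^2/\omega^2(\bar h)+4$. Thus either $\bar h\ge M/5$ or $\omega(\bar h)\le\|e\|_{L^2}$, and in both cases $-\Phi(\bar h)\le\omega(\bar h)\le C+\|e\|_{L^2}$. All the claims now follow from \eqref{E-low} and \eqref{star0}.
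\end{proof}

By Lemma \ref{l:energy} we may fix $K_0\ge4|S|$, depending only on the data, such that $P+|\Pi|+\eta^2|P''|\le K_0/4$ at all heights $\eta$ between $1$ and $\bar h$. For $k\ge K_0$ let $\delta_k<\min\{1,\bar h\}$ be defined by $P(\delta_k)=k$. Along the profile, $P(h)>k$ if and only if $h<\delta_k$. We set
$$
K:=\max\{K_0,\ \sup(S-\sigma)\},\qquad J:=\{h\ge\delta_{2K}\}.
$$

\begin{lemma}\label{l:feet}
The set $\{h<\delta_K\}$ is empty or consists of two intervals adjacent to $a$ and $b$, the \emph{feet}, on which $h_x>0$ and $h_x<0$ respectively. In particular $J$ is an interval. Furthermore $w\ge S-K$ in $(a,b)$, and for $\eta\le\delta_{2K}$
\begin{equation}\label{feet}
h_x^2\ge P(h)\ \mbox{ on }\{h<\eta\},\qquad \int_{\{h<\eta\}}\frac{\dd x}h\lesssim\frac1{\sqrt{P(\eta)}},\qquad \int_{\{h<\eta\}}\frac{\dd x}{h^2P(h)}\lesssim\eta^{\frac{3m-5}2}.
\end{equation}
If $\eps\le\delta_K$, and if $|\sigma|\le Bh^\beta$ on $\{h\ge h(x)\}$ with $\beta\in\{0,\frac12\}$, then
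\begin{equation}\label{w-up}
w(x)\le|S|+2Bh(x)^\beta .
\end{equation}
\end{lemma}

\begin{proof}
At a critical point with $h\le\delta_K$ we have $hh_{xx}=S-\sigma-\Pi<K-P\le0$. So every such point is a strict local maximum. Since $\bar h>\delta_K$, this implies the first assertion.

The bound $w\ge S-K$ is obvious where $P(h)\le K$. On the feet it follows from \eqref{repr} with $\eta_1=\delta_K$. It means that $h_x^2\ge2(P(h)-K)$, and \eqref{feet} follows by changing variables and using \eqref{P-int} and \eqref{hp}.

Finally, if $\eps\le\delta_K$ then $h\ge\eps$. Hence, moving uphill from $x$, we reach a critical point before an endpoint. There $w\le S$, and \eqref{repr} gives \eqref{w-up}.
\end{proof}

\begin{lemma}\label{l:rough}
We have $\sup\sigma^2\le LD$ and $K+L+\sup|\sigma|\lesssim1+D$. If $\eps\le\delta_K$, also $\sup|w|\lesssim1+D$.
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. Since $m>\frac53$, we have $\eta^{-1}\lesssim P(\eta)^{3/2}$. Thus \eqref{star} with $g(\eta)=\eta^{-1}\chi_{\{\eta\ge\delta_{2K}\}}$, together with \eqref{feet}, gives $L\lesssim\sqrt K$. Hence $K\lesssim1+K^{1/4}D^{1/2}$, that is, $K\lesssim(1+D)^{2/3}$. The bound on $w$ follows from Lemma \ref{l:feet}.
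\end{proof}

The next result sharpens these bounds for potentials which are at least as repulsive as the van der Waals one.

\begin{proposition}\label{p:crit}
Assume that \eqref{vdw} holds for some $\ell\in(0,\delta_{2K}]$. Then, with constants independent of $\ell$,
$$
K^{5/2}\lesssim1+D,\qquad \delta_{2K}^{-1}\lesssim\sqrt K,\qquad \sigma^2\lesssim(1+D)\,h\quad\mbox{on }\{h\ge\ell\}.
$$
\end{proposition}

\begin{proof}
The second bound is \eqref{vdw} at $h=\delta_{2K}$. Combining it with \eqref{star} and \eqref{P-int},
\begin{equation}\label{PJ}
\int_J\frac{|\Pi(h)|}h\dd x\lesssim\int_J\frac{P(h)}h\dd x\lesssim\frac1{\delta_{2K}}+\int_{\delta_{2K}}^{\bar h}\frac{\sqrt P}\eta\dd\eta\lesssim\sqrt K .
\end{equation}
For the first bound we may assume that $K>K_0$. Then $S-\sigma=K$ at some $x_1\in(a,b)$, whereas $S-\sigma\le K/4$ at $a$. So there is an interval $Q=(x_0,x_1)$ on which $S-\sigma\ge K/2$, with equality at $x_0$. On $Q$, \eqref{def-sigma} gives $hh_{xx}\ge\frac12(h_x^2+K)-|\Pi|$, and therefore
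$$
\frac1h\le\frac{2}{\sqrt K}\Big(\arctan\frac{h_x}{\sqrt K}\Big)_x+\frac{2|\Pi|}{Kh}.
$$
We integrate this over the interval $Q\cap J$ using \eqref{PJ}, and we use \eqref{feet} on $Q\setminus J$. This gives $\int_Qh^{-1}\dd x\lesssim K^{-1/2}$. Consequently
$$
\frac{K^2}4=\Big(\int_Q\sigma_x\dd x\Big)^2\le D\int_Q\frac{\dd x}h\lesssim\frac D{\sqrt K},
$$
which is the first bound.

For the third one, note that $P(\eta)\gtrsim\eta^{-2}$ for all $\eta\ge\ell$. By \eqref{feet} on $\{h<\ell\}$ and \eqref{star} on the remaining part,
\begin{equation}\label{short}
\int_{\{h<2\eta\}}\frac{\dd x}h\lesssim\eta\qquad\mbox{for all }\eta\ge\ell .
\end{equation}
Let $\eta=h(x)\ge\ell$. By \eqref{short}, the oscillation of $\sigma$ on the component of $\{h<2\eta\}$ which contains $x$ is at most $C\sqrt{\eta D}$. If this component reaches $a$ or $b$, where $\sigma=0$, we are done. Otherwise it contains a local minimum point of $h$, at which $S-K\le\sigma\le S-\Pi(h)\le K$. Moreover, in this case $x$ is not on a foot, so that $\eta\ge\delta_K\gtrsim K^{-1/2}$. Hence
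$$
\sigma^2(x)\lesssim K^2+\eta D\lesssim\eta\,(K^{5/2}+D)\lesssim\eta\,(1+D).\qedhere
$$
\end{proof}

We finally need two interpolation inequalities. Let
$$
\|f\|^2:=\int_a^b\frac{f^2}h\dd x,\qquad N[f]:=\int_a^b\left(h^2f_{xx}^2+P(h)f_x^2\right)\dd x,
$$
so that $D=\|V\|^2$ and $G=N[V]$.

\begin{lemma}\label{l:interp}
For $f\in H^2_{\rm loc}(a,b)$ with $\|f\|+N[f]<\infty$, and for $\delta>\eps$,
\begin{gather}
\sup f^2\lesssim\|f\|^2+\|f\|N[f]^{1/2},\qquad\quad \sup V^2\lesssim D^{1/2}G^{1/2}\quad\mbox{if }G<\infty,\label{sup}\\
\int_{\{h\ge2\delta\}}f_x^2\dd x\lesssim\delta^{-1/2}\|f\|N[f]^{1/2}+\delta^{-1}\|f\|^2\sup_{\{\delta\le h\le2\delta\}}h_x^2 .\label{grad}
\end{gather}
\end{lemma}

\begin{proof}
Since $h\lesssim1\le P$, the oscillation of $f^2$ is at most $2\int|ff_x|\lesssim\|f\|N[f]^{1/2}$. Also $\inf f^2\le\|f\|^2/L$ and $L\ge M/\bar h^2$. The function $V$ vanishes somewhere, because $\int V/h=-\int\sigma_x=0$. This proves \eqref{sup}. With $\zeta=\min\{1,(h/\delta-1)_+\}$, an integration by parts gives $\int\zeta^2f_x^2\le2\int\zeta^2|ff_{xx}|+4\int\zeta_x^2f^2$, whence \eqref{grad}.
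\end{proof}

\section{Uniqueness for \eqref{FBP}}\label{s:uniq}

Let $h$ be a strong solution on $[0,T]$. The function $z(t,x)=\int_{-\infty}^xh$ satisfies $z_t+Vz_x=0$. In $\{h>0\}$ the field $V$ is locally $L^2$ in time with values in $C^1$, so $z$ is constant along its flow. Hence the inverse function $X(t,z)$, $0<z<M$, satisfies
\begin{equation}\label{lag}
X_t=V(t,X),\qquad \partial_t\big(h(t,X)\big)=-(hV_x)(t,X).
\end{equation}
By \eqref{sup}, $\sup_x|V|\in L^4(0,T)$. Also $V_x\in L^1(a,b)$ for a.e.\ $t$. Letting $z\to0$ and $z\to M$, we obtain $a,b\in W^{1,4}(0,T)$ and \eqref{kin}.

\begin{theorem}\label{T-uniq}
Assume \eqref{hp}. Let $h,\tilde h$ be strong solutions on $[0,T]$ with the same mass, and let
$$
y(t):=\int_0^M\frac{(\tilde X-X)^2}{h^2(t,X)}\dd z .
$$
There is a constant $C$, depending only on $P,S,M,T$ and on the bounds in \eqref{strong} for the two solutions, such that $y(0)\le C^{-1}$ implies $y\le Cy(0)$ on $[0,T]$. In particular, $h(0)=\tilde h(0)$ implies $h=\tilde h$.
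\end{theorem}

\begin{proof}
In this proof, constants may depend on all the quantities just listed. By Lemma \ref{l:rough}, $K$, $L$, $\sigma$ and $w$ are bounded for both solutions, and by \eqref{feet}
\begin{equation}\label{53}
\int_a^b\frac{|f_x|}h\dd x\le\Big(\int_a^b\frac{\dd x}{h^2P(h)}\Big)^{1/2}N[f]^{1/2}\lesssim N[f]^{1/2}.
\end{equation}
We evaluate all quantities related to $\tilde h$ at $\tilde x=\tilde X(t,z)$, and regard them as functions of $x=X(t,z)$. Let $Y=\tilde X-X$ and $q=\tilde h/h$. Then $y=\|Y\|^2$, $Y_x=q^{-1}-1$ and $\partial_{\tilde x}=q\partial_x$.

\smallskip
\underline{Step 1: comparison near the contact lines}. On the left foot, $h_x=\omega(h)(1+O(1/P(h)))$. Hence, for small $z$,
$$
z=F(h)\big(1+O(1/P(h))\big),\qquad F(\eta):=\int_0^\eta\frac{s\dd s}{\omega(s)},
$$
and the same holds for $\tilde h$. Since $F(\lambda\eta)\ge\lambda^2F(\eta)$ for $1\le\lambda\le1/\eta$, we first get $q\to1$ as $z\to0$, uniformly in $t$, and then
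\begin{equation}\label{q}
q-1=O(1/P(h)),\qquad hq_x=q^{-1}\tilde h_{\tilde x}-qh_x=O(P(h)^{-1/2}).
\end{equation}
The right foot is analogous. For $z$ away from $0$ and $M$, both heights are bounded below and both slopes are bounded. So \eqref{q} holds throughout $(a,b)$, $q\gtrsim1$, and $N:=N[Y]$ is finite.

By \eqref{q}, $|Y_x|\le\frac14$ below some fixed small height. On the remaining interval $Y_{xx}$ is bounded. By interpolation, there is $y_0>0$ such that $y\le y_0$ implies $|Y_x|\le\frac14$ everywhere, that is, $\frac45\le q\le\frac43$.

\smallskip
\underline{Step 2: monotonicity of the stress}. Assume that $y\le y_0$. Let $\tau=\frac12h_x^2-hh_{xx}$, so that $\tau=\sigma+\Pi-S\ge P(h)-C$. From $\tilde h=qh$ and $\partial_{\tilde x}=q\partial_x$ we compute
$$
\tilde\tau=q^4\tau-q^{5/2}\big(h^2q^{1/2}q_x\big)_x .
$$
An integration by parts, whose boundary terms vanish by \eqref{q}, gives
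$$
-\int_a^b(\tilde\sigma-\sigma)Y_x\dd x=\int_a^b\Big(\tfrac12q(5q-3)h^2q_x^2+\big[(q^4-1)\tau+\Pi(h)-\Pi(qh)\big](1-q^{-1})\Big)\dd x .
$$
The function $\Pi$ is non-increasing on $(0,1]$ and locally Lipschitz. So the right-hand side is at least $2cN-C\int Y_x^2$ for some $c>0$. For small fixed $\delta$, the part of the last integral over $\{h<2\delta\}$ is absorbed by $N$. We estimate the rest by \eqref{grad} and Young's inequality, and obtain
\begin{equation}\label{mono}
\int_a^b(\tilde\sigma-\sigma)Y_x\dd x\le-cN+Cy .
\end{equation}

\underline{Step 3: Gronwall's argument}. In the mass variable $V=-h^2\sigma_z$. Therefore
$$
h^{-2}Y_t=-(\tilde\sigma-\sigma)_z+h^{-2}(1-q^{-2})\tilde V .
$$
By \eqref{lag}, \eqref{sup} and \eqref{53}, the time derivative of $h^{-2}Y^2$ at fixed $z$ is integrable on $(0,T)\times(0,M)$. Thus $y$ is absolutely continuous. Since both stresses vanish at the contact lines,
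$$
\tfrac12y'=\int_a^b(\tilde\sigma-\sigma)Y_x\dd x+\int_a^b\frac{V_xY^2}h\dd x+\int_a^b\frac{(1-q^{-2})\tilde VY}h\dd x .
$$
As long as $y\le y_0$, \eqref{mono} and \eqref{53} give
$$
\tfrac12y'+cN\lesssim y+G^{1/2}\sup Y^2+N^{1/2}\sup|\tilde V|\,\sup|Y| .
$$
By \eqref{sup}, $\sup Y^2\lesssim y+y^{1/2}N^{1/2}$ and $\sup\tilde V^4\lesssim\tilde G$. Young's inequality then yields $y'\lesssim(1+G+\tilde G)\,y$. We conclude by Gronwall's lemma and the continuity of $y$.
\end{proof}

\section{Global solutions of a truncated problem}\label{s:trunc}

For $\eps\in(0,1]$ we replace \eqref{clc} by a condition at height $\eps$:
\begin{equation}\label{Pe}
\mbox{\eqref{TFE} and \eqref{kin} hold,}\qquad h=\eps\ \mbox{ and }\ \sigma=0\quad\mbox{at } x=a(t),\,b(t).
\end{equation}

\begin{theorem}\label{T-ex}
Assume \eqref{hp}. Let $h_0$ be a smooth $\eps$-profile whose stress vanishes near the endpoints, with $\max\{M,M^{-1},\E[h_0],D[h_0]\}\le E_0$. Then \eqref{Pe} has a smooth solution with $h(0)=h_0$ on a maximal interval $[0,T)$. Its mass is constant and $\E'=-D$. Furthermore:
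\begin{itemize}
\item[(i)] For each $R\ge1$ there are $\ell_R\in(0,1)$ and $C_R$, depending only on $R$ and the data, such that $D'+G\le C_RD$ whenever $D\le R$ and $\eps<\ell_R$.
\item[(ii)] There is $R_0$, depending only on the data, such that if $\eps<\ell_{R_0}$ and \eqref{vdw} holds with $\ell=\ell_{R_0}$, then $T=\infty$ and $D\le R_0$ for all times.
\item[(iii)] If $P''>0$, there are $c,d\in(0,1)$ such that $D'+c\,(D+G)\le0$ whenever $D\le d$ and $\eps<\ell_1$. They depend only on the data and on positive lower bounds for $P''$ on compact sets.
\end{itemize}
\end{theorem}

\begin{proof}
\underline{Step 1: local existence}. In the mass variable $z\in[0,M]$, where $\partial_x=h\partial_z$, the function $u=h^{3/2}$ has to solve
$$
u_t=\tfrac32u^{5/3}\big(u^{4/3}\sigma_z\big)_z,\qquad \sigma=-\tfrac23u^{5/3}u_{zz}-\Pi(u^{2/3})+S,
$$
with prescribed constant values of $u$ and $u_{zz}$ at $z=0,M$. This equation has the form
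$$
u_t+u^{14/3}u_{zzzz}=f_1(u,u_z)\,u_{zzz}+f_2(u,u_z,u_{zz}),
$$
with $f_1,f_2$ smooth for $u>0$. The initial datum is stationary near the endpoints, so the compatibility conditions of all orders hold. For such a problem, classical quasilinear parabolic theory provides a smooth positive solution, which can be continued as long as it stays bounded in $H^3(0,M)$ and bounded away from zero (\cite[Section 12]{Am} with base space $L^2$, and \cite{Sol} for smoothness). We recover $X$ from the compatible equations $X_z=1/h$ and $X_t=V$.

\smallskip
\underline{Step 2: two identities}. Let $\varphi=V_x$, and let a dot denote $\partial_t+V\partial_x$. Then
$$
\dot h=-h\varphi,\qquad (h_x)\dot{}=-h\varphi_x-2h_x\varphi,\qquad (h_{xx})\dot{}=-h\varphi_{xx}-3h_x\varphi_x-3h_{xx}\varphi,
$$
and therefore
$$
\dot\sigma=(h^2\varphi_x)_x-\big(4(\sigma-S+\Pi)+h^2P''\big)\varphi .
$$
At the endpoints $\varphi=\sigma=\dot\sigma=0$, so no boundary terms appear below. Using $\frac{\dd}{\dd t}\int f=\int(\dot f+f\varphi)$, we find
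$$
\E'=\int_a^b\Big(-hh_x\varphi_x+\big(\Pi-S-\tfrac32h_x^2\big)\varphi\Big)\dd x=-\int_a^b\sigma\varphi\dd x=-D .
$$
Hence Section \ref{s:prof} applies at all times, and $\int_0^TD\dd t\lesssim1$ by Lemma \ref{l:energy}. Next, from $D=\int_0^Mh^2\sigma_z^2\dd z$,
$$
\tfrac12D'=\int_a^b\big(\varphi\dot\sigma+\varphi V\sigma_x\big)\dd x=\int_a^b\big(\varphi\dot\sigma-\sigma\varphi^2-\sigma V\varphi_x\big)\dd x .
$$
Inserting the expression for $\dot\sigma$, we arrive at
\begin{equation}\label{D-id}
\tfrac12D'+\int_a^b\big(h^2\varphi_x^2+W\varphi^2\big)\dd x=-\int_a^b\sigma V\varphi_x\dd x,\qquad W:=5\sigma-4S+4\Pi+h^2P'' .
\end{equation}

\underline{Step 3: proof of (i)}. Let $D\le R$ and $\delta=\delta_{2K}/2$. By Lemma \ref{l:rough} and \eqref{hp}, we can choose $\ell=\ell_R$ so small that $\ell\le\delta$ at all such times. Let $\eps<\ell$ and
$$
\Gamma:=\sup_{\{h\ge\ell\}}\frac{\sigma^2}h .
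$$
We have $W\ge4P-6K$ where $h\le1$, and $W\ge P-7K$ where $h\ge1$. Thus $W\ge P-7K\chi_J$, and \eqref{D-id} implies
\begin{equation}\label{D1}
\tfrac12D'+G\le7K\int_J\varphi^2\dd x+G^{1/2}\Big(\int_a^b\frac{\sigma^2V^2}{h^2}\dd x\Big)^{1/2}.
\end{equation}
By \eqref{w-up}, $h_x^2\lesssim K+\sqrt{\Gamma\delta}$ on $\{\delta\le h\le2\delta\}$. So \eqref{grad} gives
\begin{equation}\label{D2}
K\int_J\varphi^2\dd x\lesssim\Big(\frac{K^2}\delta D\Big)^{1/2}G^{1/2}+\Big(\frac{K^2}\delta+\Gamma\Big)D .
\end{equation}
On $\{h<\ell\}$, integrating $\sigma_x=-V/h$ along the foot and using \eqref{feet}, we get $\sigma^2\lesssim\sup V^2/P(h)$. Therefore, by \eqref{feet} and \eqref{sup},
\begin{equation}\label{D3}
\int_{\{h<\ell\}}\frac{\sigma^2V^2}{h^2}\dd x\lesssim\ell^{\frac{3m-5}2}DG,\qquad\mbox{while}\qquad \int_{\{h\ge\ell\}}\frac{\sigma^2V^2}{h^2}\dd x\le\Gamma D .
\end{equation}
We fix $\ell_R$ so that, in addition, $\ell_R^{(3m-5)/2}R$ is small. Then \eqref{D1}--\eqref{D3} and Young's inequality yield
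\begin{equation}\label{master}
D'+G\lesssim\Big(\frac{K^2}\delta+\Gamma\Big)D,
\end{equation}
with a constant independent of $R$. By Lemma \ref{l:rough} the bracket is at most $CR^2/\ell_R$, which proves (i).

\smallskip
\underline{Step 4: proof of (ii)}. If \eqref{vdw} holds with $\ell=\ell_R$, Proposition \ref{p:crit} bounds the bracket in \eqref{master} by $C(1+D)$. Thus $\frac{\dd}{\dd t}\ln(1+D)\lesssim D$ as long as $D\le R$. Since $\int_0^TD\lesssim1$, during this time $D\le C_*$, where $C_*\ge1$ depends only on the data and not on $R$. Choosing $R_0=2\max\{C_*,E_0\}$, we obtain $D\le R_0$ on $[0,T)$ by continuity.

By Lemmas \ref{l:energy}--\ref{l:rough}, $h$ then stays between $\eps$ and $C$, and $\sigma$ is bounded in $H^1(0,M)$. By the formula for $\sigma$ in Step 1, $u$ is bounded in $C^2$, and then in $H^3$. Hence $T=\infty$.

\smallskip
\underline{Step 5: proof of (iii)}. Let $D\le1$, so that $L\lesssim1$ and $\sup|\sigma|\lesssim\sqrt D$. At a maximum point of $h$ we have $\sigma-S+\Pi(\bar h)=-hh_{xx}\ge0$. Hence
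$$
W\ge4\big(\Pi(h)-\Pi(\bar h)\big)+h^2P''(h)-9\sup|\sigma| .
$$
Since $P''>0$, the first two terms are non-negative. The first is at least $P(h)$ where $h\le\delta_{K_0}$, and the second is bounded below by a positive constant elsewhere. So $W\ge cP(h)$ for small $D$. Next, we use the first bound in \eqref{D3} on $\{h<\ell_1\}$, and $|\sigma|\le L\sup|V|$ with \eqref{sup} on $\{h\ge\ell_1\}$. This shows that the right-hand side of \eqref{D-id} is at most $C\sqrt D\,G$, which is absorbed for small $D$. Finally, $D\le L\sup V^2\lesssim\sqrt{DG}$ gives $D\lesssim G$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s:proof}

If $m\ge3$, then \eqref{vdw} holds for every $\ell$. So Theorem \ref{T1} is contained in Theorem \ref{T2}. Uniqueness is Theorem \ref{T-uniq}, and it remains to construct $h$ and to study it for large times.

\begin{proof}[Proof of Theorem \ref{T2}]
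$\ $\smallskip

\underline{Step 1: approximation}. Fix a smooth convex function $\Psi\ge0$ with $\Psi(s)=s^{-2}$ for $s\le\frac14$ and $\Psi=0$ on $[1,\infty)$. For small $\gamma>0$ let
$$
P_\gamma(h):=P(h)+P(\gamma)\Psi(h/\gamma).
$$
Then $P_\gamma\ge P$, $P_\gamma''\ge P''$, and $P_\gamma=P$ on $[\gamma,\infty)$. Considering $h\le\gamma/4$ and $h\ge\gamma/4$ separately, we see that $P_\gamma$ satisfies \eqref{hp} with the same $m$ and a larger $\Lambda$ independent of $\gamma$. It also satisfies \eqref{hp} with $m=3$ and a constant depending on $\gamma$.

We adapt $h_0$ to $P_\gamma$ by rebuilding each of its feet below the height $2\gamma$. Write the stress of $h_0$ on that foot as a function $\sigma_0(\eta)$ of the height. Set $\sigma_\gamma(\eta)=\zeta(\eta/\gamma)\sigma_0(\eta)$, where $\zeta$ is a smooth cut-off with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[\frac32,\infty)$. Define $w_\gamma$ from $\sigma_\gamma$ by \eqref{repr}, with $\eta_1=2\gamma$ and $w_\gamma(2\gamma)=w_0(2\gamma)$. Then $\sup|w_\gamma|\to0$ as $\gamma\to0$. Now solve
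$$
h_x^2=2\big(P_\gamma(h)+w_\gamma(h)-S\big)
$$
from the height $2\gamma$ down to a height $\eps<\gamma$. This gives an $\eps$-profile for $P_\gamma$, with stress $\sigma_\gamma$ on the new foot. By \eqref{feet}, the dissipation on this foot is
$$
\int_\gamma^{2\gamma}\eta\,|h_x|\,\sigma_\gamma'(\eta)^2\dd\eta\lesssim\int_{\{h_0<2\gamma\}}h_0\sigma_{0x}^2\dd x+\sqrt{P(\gamma)}\sup_{\eta\le2\gamma}\sigma_0^2\lesssim\int_{\{h_0<2\gamma\}}h_0\sigma_{0x}^2\dd x,
$$
which tends to zero with $\gamma$. The length of the new feet tends to zero too, and $e$ is bounded on them. By \eqref{bog}, the mass, energy and dissipation of the new profile converge to those of $h_0$ as $\gamma\to0$, uniformly in $\eps$. The profile is smooth, with zero stress, below the height $\gamma$. An arbitrarily small change in $H^3$, away from the endpoints, makes it smooth everywhere.

Take $\gamma_j\to0$. We apply Theorem \ref{T-ex}(ii) to $P_{\gamma_j}$ with $m=3$: if $\eps_j<\gamma_j$ is small enough, the solution $h_j$ of \eqref{Pe} with this potential and this datum is global. From now on we use \eqref{hp} with the original $m$. Then Section \ref{s:prof} and Theorem \ref{T-ex} apply to $h_j$, with $2E_0$ in place of $E_0$ and with constants independent of $j$.

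\smallskip
\underline{Step 2: compactness}. Extend $h_j$ and $h_jV_j$ by zero. By \eqref{kin}, $\partial_th_j+(h_jV_j)_x=0$ in distributions, and
$$
\iint(h_jV_j)^2\dd x\dd t\lesssim\int_0^\infty D_j\dd t\lesssim1 .
$$
The supports have bounded length, and the centres of mass move with speed at most $C\sqrt{D_j}$. So the supports are uniformly bounded on bounded time intervals.

For each $\eta>0$ and large $j$, Lemma \ref{l:energy} bounds $(h_j(t)-\eta)_+$ in $H^1(\R)$. Hence
$$
|h_j(t,x)-h_j(t,x')|\le\eta+C_\eta|x-x'|^{1/2}.
$$
By the flux bound, any fixed spatial mollification of $h_j$ is H\"older continuous in time, uniformly in $j$. By the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a continuous function $h$, with mass $M$ and $h(0)=h_0$. We may also assume that $h_jV_j$ converges weakly in $L^2$ and, by Helly's theorem, that the monotone functions $\E_j(t)$ converge pointwise.

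\smallskip
\underline{Step 3: the limit where the dissipation is bounded}. Suppose that $D_j\le R$ on a compact interval $I$, along a further subsequence. We claim that $h$ is a strong solution on $I$ which satisfies \eqref{EI}, and that along this subsequence
\begin{equation}\label{lim}
\begin{gathered}
\E_j(t)\to\E[h(t)],\qquad D[h(t)]\le\liminf D_j(t)\qquad\mbox{for all } t\in I,\\
\int_IG\dd t\le\liminf\int_IG_j\dd t,\qquad h_jV_j\to hV\quad\mbox{in } L^2(I\times\R).
\end{gathered}
\end{equation}

Fix $t\in I$. By Lemma \ref{l:rough}, $K_j$, $\sigma_j$ and $w_j$ are bounded. By Lemma \ref{l:feet}, for $\eta$ below a fixed threshold the set $\{h_j\ge\eta\}$ is an interval, and
\begin{equation}\label{tail}
|\{0<h_j<\eta\}|+\int_{\{0<h_j<\eta\}}\frac{\dd x}{h_j}+\sup_{\{0<h_j<\eta\}}\sigma_j^2\lesssim\frac{1+R}{\sqrt{P(\eta)}} .
\end{equation}
Therefore $\{h(t)>0\}$ is an interval $(a,b)$, with $a_j\to a$ and $b_j\to b$. On compact subsets of $(a,b)$, the bounds on $w_j$, $\sigma_j$ and $D_j$ control $h_j(t)$ in $H^3$. So $h_j(t)$ converges there in $C^2$ and weakly in $H^3$, and the bound on $D[h(t)]$ follows. By \eqref{feet} and \eqref{tail}, $h_x\ne0$ near $a$ and $b$, and $\sigma\to0$ there. As observed after \eqref{repr}, this gives \eqref{clc}, so $h(t)$ is a droplet. For fixed $\bar x\in(a,b)$, the functions $e_j$ in \eqref{bog} are uniformly bounded and converge a.e. Hence $\E_j(t)\to\E[h(t)]$.

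By Theorem \ref{T-ex}(i), $\int_IG_j$ is bounded. Using the relation $h_{xxx}=V/h^2+P''(h)h_x$ for $h_j$, we see that $h_j$ is bounded in $L^2_tH^5_x$ on compact rectangles in $\{h>0\}\cap(I\times\R)$. By interpolation, $V_j\to V$ there strongly in $L^2$ and weakly in $L^2_tH^2_x$. This gives the bound on $\int_IG$. Finally, by \eqref{tail} and \eqref{sup}, the contribution of $\{h_j<\eta\}$ to $\int_ID_j$ vanishes as $\eta\to0$, uniformly in $j$. Hence the fluxes converge strongly, and $\int_{t_1}^{t_2}D_j\to\int_{t_1}^{t_2}D$ for $t_1,t_2\in I$. This yields \eqref{EI} and proves the claim.

Under \eqref{vdw} with $\ell=\ell_{R_0}$, Theorem \ref{T-ex}(ii) gives $D_j\le R_0$ for all times and all large $j$. In this case $h$ is a global strong solution.

\smallskip
\underline{Step 4: the set $\Sigma$}. Call $t$ {\it good} if $\liminf D_j(t)<\infty$. The time $0$ is good, and so is a.e.\ $t$ by Fatou's lemma. If $t$ is good, Theorem \ref{T-ex}(i) shows that Step 3 applies on $[t,t+\tau_t]$ for some $\tau_t>0$. Let $\Sigma$ be the complement in $(0,\infty)$ of the union of the interiors of all intervals to which Step 3 applies. Then $\Sigma$ is closed and bounded away from $0$. The good times in $\Sigma$ are left endpoints of components of $\R_+\setminus\Sigma$, so they are countable. Hence $\Sigma$ is a null set.

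Assertion (a) follows by a finite covering argument. By \eqref{lim}, the weak limit of $h_jV_j$ is $hV$. Then (b) follows from $\E_j(t)+\int_0^tD_j=\E_j(0)$, from \eqref{lim}, and from the weak lower semicontinuity of $\iint(h_jV_j)^2/h_j^3$.

Let $C_1$ be the constant in Theorem \ref{T-ex}(i) for $R=1$, and let $0<\rho<e^{-2C_1}$. Since $\lim_j\E_j$ is monotone and bounded, there is $T_\rho$ such that $\lim_j\int_t^{t+2}D_j<\rho$ for every $t\ge T_\rho$. For such $t$ and large $j$, we have $D_j<\rho$ at some time in $[t,t+1]$. Consequently
\begin{equation}\label{late}
D_j\le\rho\,e^{2C_1}\quad\mbox{on }[t+1,t+2].
\end{equation}
Thus $\Sigma$ is bounded, and $D[h(t)]\to0$ as $t\to\infty$.

\smallskip
\underline{Step 5: convergence}. Let $P''>0$. By \eqref{late} there is $t_0$ such that $D_j(t_0)\le d$ for large $j$. If $D[h_0]<d$ we may take $t_0=0$. By Theorem \ref{T-ex}(iii) and Step 3, $\Sigma\subset(0,t_0]$ and
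$$
D[h(t)]+\int_t^\infty G\le Ce^{-c(t-t_0)}\qquad\mbox{for } t\ge t_0 .
$$
For these times $D\lesssim G$, so $\sup V^2\lesssim G$ by \eqref{sup}. Moreover $|h_x|\lesssim\sqrt{P(h)}$, so integrating $(h^2V_x^2)_x$ gives $\sup h^2V_x^2\lesssim G$. By \eqref{lag}, $X(t,z)$ and $h(t,X(t,z))$ converge exponentially as $t\to\infty$, uniformly in $z$. Since $|h_x|\lesssim h^{-\Lambda/2}$, the functions $h(t)$ are uniformly H\"older continuous on $\R$. This proves \eqref{conv} for some function $h_\infty$, with a smaller $c$. The fixed-time argument of Step 3 shows that $h_\infty$ is a droplet on $(a_\infty,b_\infty)$, with mass $M$ and $D[h_\infty]=0$.

It remains to show that a steady droplet is determined by its mass, up to translations. Such a droplet has $\sigma\equiv0$, which is an autonomous second order ODE, invariant under reflection. So it is symmetric about its first critical point, where $h=\bar h$. There $hh_{xx}=S-\Pi(\bar h)<0$, since equality would force $h$ to be constant. By \eqref{repr}, $w=(S-P(\bar h))h/\bar h$. Since $((P-S)/h)'=-(\Pi-S)/h^2$, this reads
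$$
\tfrac12h_x^2=\psi(h/\bar h;\bar h),\qquad \psi(\xi;\bar h):=\xi\int_\xi^1\frac{\Pi(\bar hs)-S}{s^2}\dd s .
$$
Hence $\bar h$ determines the droplet up to translations, and
$$
M=\sqrt2\,\bar h^2\int_0^1\frac{\xi\dd\xi}{\sqrt{\psi(\xi;\bar h)}} .
$$
Because $\Pi$ is decreasing, the right-hand side is strictly increasing in $\bar h$ on $\{\Pi>S\}$. This completes the proof.
\end{proof}

\end{document}
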